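# Symmetry Fluxes That Fuse to $E_8$: Unitary Phases Beyond Group Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that group cohomology does not exhaust the symmetry-protected phases of finite unitary symmetry groups. In four spatial dimensions we define an index that records which two-dimensional invertible phase remains when symmetry fluxes are fused. It is invariant under symmetric constant depth circuits, and it vanishes on all group cohomology states and on the dual of the generalized double semion model. For every finite group $G$ we construct lattice states, with infinite-dimensional sites, that realize each value of the index predicted by cobordism. If $3$ divides the order of $G/[G,G]$, for instance if $G=\mathbb Z_3$, this gives a phase different from every cohomology phase. For $G=\mathbb Z_2$ we obtain a state with the flux fusion property conjectured by Fidkowski, Haah, Hastings and Tantivasadakarn, and we reduce its nontriviality to a question in two dimensions.

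## I. INTRODUCTION

A symmetry-protected topological (SPT) state can be disentangled by a constant depth circuit, and it is nontrivial if no circuit of symmetric gates will do this. Chen, Gu, Liu and Wen built such a state in $d$ spatial dimensions from each class in $H^{d+1}(G;U(1))$ and proposed these states as a classification [1]. Field theory predicts that the list is incomplete [2–4]. For finite unitary $G$ the first missing phases should occur at $d=4$, where the predicted group is an extension of $H^2(G;\mathbb Z)\cong\mathrm{Hom}(G,U(1))$ by $H^5(G;U(1))$ [5].

It is difficult to certify that a lattice model lies in one of the missing phases. The generalized double semion (GDS) model [6] has the field theory of the gauged beyond-cohomology $\mathbb Z_2$ phase [7]. Yet Fidkowski, Haah, Hastings and Tantivasadakarn showed that in flat space its dual is an ordinary cohomology state [8]. The response of a model on curved manifolds therefore does not settle the matter. They conjectured a criterion that makes sense in flat space: in the true beyond-cohomology phase, two identical fluxes fuse to an odd number of $E_8$ states. A candidate $\mathbb Z_2$ model was given in [9], and the boundaries of such phases were studied in [10], on the basis of physical arguments. We know of no proof that any finite unitary group has an SPT phase outside group cohomology.

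In this paper we give such a proof. Let $\mathrm{IP}_2$ be the group of two-dimensional invertible phases. We turn flux fusion into an index
$$I(\Psi)\in H^2(G;\mathrm{IP}_2),$$
and show that it is invariant under symmetric circuits and zero on all cohomology states. We then construct SPT states whose indices fill the subgroup $H^2(G;\mathbb Z)\otimes \mathrm{IP}_2$. If $\mathrm{IP}_2$ is freely generated by the $E_8$ state, as conjectured, this is exactly the predicted beyond-cohomology quotient. We do not assume that conjecture. It is known that $E_8$ is not three times another phase [11], and this suffices to show that $\mathbb Z_3$ has a phase beyond cohomology.

The results fall short of a full answer in three ways.

* For $\mathbb Z_2$ we prove only an alternative. Either our state is a new phase, or there is a bosonic invertible state in two dimensions with chiral central charge $4$.
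* We use strictly local circuits and allow infinite-dimensional sites, as in [11]. Our states do have such sites. We do not treat evolutions with tails.
* We do not show that states with equal index differ only by a cohomology state.

Several ideas come from earlier work. Decorating symmetry defects by lower-dimensional phases goes back to [12], and $H^2(G;\mathrm{IP}_2)$ is a term of the spectral sequence proposed in [13]. The index follows the method of symmetry restriction of Else and Nayak [14], which underlies the rigorous indices in two dimensions [15]. It is analogous to the $H^2(G;\mathbb Q_+)$ index of two-dimensional symmetries [16] and to the obstruction classes of [17]. The strictly local $E_8$ state is due to Jones, Sopenko and Thorngren [11]. Our main technical step is to place an arbitrary invertible state on fluctuating surfaces, exactly and by a local rule.

The paper is organized as follows. Section II fixes the definitions and collects some facts about circuits. Section III defines the index. Section IV places invertible states on $2$-cycles, and Section V uses this to build the SPT states and compute their index. The main results, Theorem VI.1 and Corollaries VI.2 and VI.3, are in Section VI.

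## II. CIRCUITS AND INVERTIBLE STATES

### A. Definitions

A spin system is a set of sites in $\mathbb R^d$, with a bounded number in each unit ball. Each site carries a separable Hilbert space. States are locally normal, meaning that they have density matrices on finite sets of sites. We write $|0\rangle$ for a pure product state. An ancilla is an added site in a pure state.

A **circuit** is a finite sequence of layers, each consisting of unitary gates with disjoint supports of uniformly bounded diameter. Its **range** is the sum over layers of the largest diameter. An equation between circuits is an equation between the automorphisms they define. A **truncation** keeps only the gates supported in a given region, so it depends on the presentation by gates.

A circuit is **near** a set $Z$ if its gates lie within a bounded distance of $Z$. Conjugating gate by gate shows that the circuits near $Z$ form a normal subgroup.

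**Lemma II.1** (Light cones). *If $C$ and $C'$ have the same gates except near $Z$, then $C'C^{-1}$ is a circuit near $Z$.*

*Proof.* The gates outside the forward light cone of the differences can be applied first. They cancel in $C'C^{-1}$. ∎

Let a finite group $G$ act by a unitary representation on each site, and write $g_R$ for the action of $g$ on the sites in a region $R$. An **SPT state** is a $G$-invariant state $U|0\rangle$, where $U$ is any circuit. Two SPT states are **equivalent** if, after adding $G$-invariant ancillas, they are related by a circuit whose gates commute with $G$.

By a **cohomology state** we mean any invariant state $D|+\rangle$ of the following kind. The sites are finite-dimensional, $G$ permutes a basis of each site, $|+\rangle$ is the uniform superposition, and $D$ is a circuit of diagonal gates. This includes the states of [1], products of cochain circuits on cycles of any dimension, and the GDS dual in flat space [8].

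### B. The $E_8$ state

A pure state $\omega$ is **invertible of range $\ell$** if $\omega\otimes\tilde\omega=U|0\rangle$ for a pure state $\tilde\omega$ and a circuit $U$ of range at most $\ell$. Invertible states on the plane, modulo circuits and ancillas, form an abelian group $\mathrm{IP}_2$ under stacking. A state on a bounded neighborhood of a plane is regarded as a planar state by projection.

We use one result from the literature in an essential way.

**Fact II.2** ([11]). *There are a class $E_8\in\mathrm{IP}_2$ and a homomorphism $\nu:\mathrm{IP}_2\to\mathbb Z_3$ with $\nu(E_8)\ne0$.*

Theorem A of [11] identifies $\mathrm{IP}_2$ with the Brauer group of invertible quasi-local algebras on a line. Theorem C there shows that the $(E_8)_1$ conformal net defines a nontrivial element. The invariant $\nu$ that detects it is the anomaly, in $H^3(\mathbb Z_3;U(1))\cong\mathbb Z_3$, of the cyclic permutation of three copies of the algebra. This anomaly is additive under tensor products. It is nonzero for a holomorphic net whose central charge is not divisible by $3$ [18,19].

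### C. Local marginals

**Lemma II.3.** *Let $\omega\otimes\tilde\omega=U|0\rangle$, with $U$ of range $\ell$.*

*(a) Suppose $\omega'$ agrees with $\omega$ on every ball of radius $\ell$ that misses a set $Z$. Then $U^{-1}(\omega'\otimes\tilde\omega)=\chi\otimes|0\rangle$, where $\chi$ is a state of the sites within distance $\ell$ of $Z$. If $Z$ is empty, then $\omega'=\omega$.*

*(b) Suppose a state of some other system contains a ball of radius $r+2\ell$ of the sites of $\omega$, with the same marginal. Then the concentric ball of radius $r$ is uncorrelated with all sites that are not part of the larger ball.*

*Proof.* The projector $P_x=U|0\rangle\langle0|_xU^\dagger$ is supported within distance $\ell$ of $x$. In (a) it has expectation $1$ in $\omega'\otimes\tilde\omega$ whenever its ball misses $Z$, which proves the claim.

In (b), tensor with $\tilde\omega$ and let $P$ be the product of the $P_x$ over the ball of radius $r+\ell$. Then $P$ has expectation $1$, and $PaP=\omega(a)P$ for $a$ in the ball of radius $r$. An operator $b$ outside the larger ball commutes with $P$, so $\langle ab\rangle=\omega(a)\langle b\rangle$. ∎

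**Lemma II.4** (Points and lines). *Let $\omega,\omega'$ be planar invertible states of range $\ell$. Suppose they agree on all balls of radius $\ell$ that miss $Z$, where $Z$ is a disc or an infinite strip of width $O(\ell)$. Then $\omega'$ is obtained from $\omega$ by a circuit of range $O(\ell)$ supported within distance $O(\ell)$ of $Z$. The circuit may use ancillas, which it returns to $|0\rangle$.*

*Proof.* Let $\chi$ be as in Lemma II.3(a). It is pure and has no correlations beyond distance $O(\ell)$. We first show that $\chi=C|0\rangle$ for a circuit $C$ of range $O(\ell)$. For a disc, one gate suffices.

For a strip, divide it into blocks longer than the range of correlations. The sites to the left and to the right of a block $b$ are uncorrelated. In the irreducible representation of $\chi$, they generate the commutant of the operators on $b$, which is a type I factor. Since the state is a product on the two halves, this factor is the tensor product of their von Neumann algebras, and so each of these is a type I factor. The marginal outside $b$ is thus $\rho_L\otimes\rho_R$.

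By uniqueness of purifications, a unitary on $b$ and some ancillas makes the state a product across $b$. Do this on every other block. The result is a product of pure states on finite segments, and each of them is prepared by one gate.

Hence $\omega'\otimes\tilde\omega=C'(\omega\otimes\tilde\omega)$, where $C'=UCU^{-1}$ is supported within $O(\ell)$ of $Z$. It remains to remove $\tilde\omega$. On fresh ancillas, apply $U$ truncated to a wider neighborhood of $Z$. The resulting state $\eta$ agrees with $\omega\otimes\tilde\omega$ around the support of $C'$. Apply $C'$ to $\omega$ and the $\tilde\omega$ layer of $\eta$. The result agrees with $\omega'\otimes\eta$ on every ball of radius $\ell$, so it equals $\omega'\otimes\eta$ by Lemma II.3(a). Finally, undo the preparation of $\eta$. ∎

### D. Diagonal and controlled circuits

Consider spins with finitely many values, one of which is called $0$. A **phase rule** assigns $\lambda(s,s')\in U(1)$ to each pair of configurations that differ at finitely many sites, subject to two conditions:

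* $\lambda(s,s')\lambda(s',s'')=\lambda(s,s'')$.
* For a change at a single site, $\lambda$ depends only on the spins within a fixed distance of that site.

A diagonal circuit defines a phase rule, which determines it as an automorphism.

**Lemma II.5.** *Every phase rule comes from a diagonal circuit $D$. If $D|+\rangle$ agrees with $|+\rangle$ far from a set $Z$, then $D$ can be presented as a diagonal circuit near $Z$.*

*Proof.* On finitely supported configurations, Möbius inversion gives a unique expansion $\lambda(0,s)=\prod_S h_S(s)$. Here $S$ runs over nonempty finite sets, and $h_S$ depends on the spins in $S$ and equals $1$ if any of them is $0$. Each $h_S$ is an iterated difference in all the spins of $S$. It is therefore trivial if $S$ has large diameter, and the $h_S$ are the gates of $D$.

If $D|+\rangle$ is in the state $|+\rangle$ at a site $x$, then $\lambda=1$ for all changes at $x$. In that case $h_S=1$ whenever $x\in S$. ∎

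A **controlled circuit** $C$ is diagonal in the spins. In each configuration $s$ it applies a circuit $C(s)$ to other sites, and each gate of $C(s)$ depends only on nearby spins. We write $|+,0\rangle=|+\rangle\otimes|0\rangle$.

**Lemma II.6.** *Let $C,C'$ be controlled circuits such that the states $C(s)|0\rangle$ and $C'(s)|0\rangle$ are equal for every $s$. Then $C'|+,0\rangle=DC|+,0\rangle$ for a diagonal circuit $D$.*

*Proof.* Put $B=C^{-1}C'$, so that each $B(s)$ fixes $|0\rangle$. If $s$ and $s'$ differ at finitely many sites, then $B(s')B(s)^{-1}$ reduces, as in Lemma II.1, to a finite product of gates $v(s,s')$. These unitaries compose correctly and have $|0\rangle$ as an eigenvector. Their eigenvalues form a phase rule. Let $D$ be its circuit.

In the state $B|+,0\rangle$ the target sites are in $|0\rangle$. On such states, $B$ and $D$ conjugate the cyclic shift of any one spin to the same operator. Hence $B|+,0\rangle=D|+,0\rangle$. The claim follows because $D$ commutes with $C$. ∎

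## III. THE FLUX FUSION INDEX

In $\mathbb R^4$ set
$$R=\{x_4>0\},\qquad H=\{x_4=0\},\qquad H_<=H\cap\{x_3\le0\},\qquad Q=\{x_3=x_4=0\}.$$
We write $C_<$ for the truncation of a circuit to $x_3<0$. We write $C\equiv C'$ if $C$ and $C'$ differ by a circuit near $Q$.

### A. Defects along a plane

Let $\Psi=U|0\rangle$. Let $\mathcal C(\Psi)$ be the set of circuits $C$ such that $C\Psi$ agrees with $\Psi$ on all finite sets far enough from $Q$. For such a circuit, Lemma II.3(a) gives
$$U^{-1}C\Psi=\chi_C\otimes|0\rangle,$$
with $\chi_C$ a pure state of the sites near $Q$.

**Lemma III.1.** *The set $\mathcal C(\Psi)$ is a group, each $\chi_C$ is invertible, and $C\mapsto[C]:=[\chi_C]$ is a homomorphism to $\mathrm{IP}_2$. It vanishes on circuits near $Q$ and on circuits that fix $\Psi$. It does not depend on $U$, and it is unchanged if we replace $(\Psi,C)$ by $(S\Psi,SCS^{-1})$ for a circuit $S$.*

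*Proof.* Conjugating by $U$, we may take $\Psi=|0\rangle$. Truncate $C$ to a wide neighborhood of $Q$. The truncation prepares a state whose marginal close to $Q$ is the pure state $\chi_C$. This state is therefore $\chi_C\otimes\chi'$, and $\chi_C$ is invertible.

The set $\mathcal C(\Psi)$ is clearly closed under inverses. Given $C,C'\in\mathcal C(\Psi)$, let $C_{\rm far}$ be $C$ with the gates that meet a wide neighborhood of $Q$ deleted. By Lemma II.1, $C=C_{\rm near}C_{\rm far}$ with $C_{\rm near}$ near $Q$. Then $C_{\rm far}|0\rangle=C_{\rm near}^{-1}(\chi_C\otimes|0\rangle)$ has the form $\eta\otimes|0\rangle$. Here $\eta$ is in the phase of $\chi_C$, and it lives on sites near $Q$ but outside the chosen neighborhood. If that neighborhood contains the sites of $\chi_{C'}$, then
$$CC'|0\rangle=C_{\rm near}(\chi_{C'}\otimes\eta\otimes|0\rangle).$$
Thus $CC'\in\mathcal C(\Psi)$ and $[CC']=[C]+[C']$.

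The vanishing statements follow from the definition. Another choice of $U$ conjugates $C$ by a circuit fixing $|0\rangle$, which does not change the value of the homomorphism. For the last statement, use $SU$ in place of $U$. ∎

We need one more consequence of Lemma II.1. Suppose that $B$ is a circuit near $H_<$, and that $C,C'$ have the same gates near $H_<$ except near $Q$. Conjugating $B$ gate by gate gives
$$CBC^{-1}\equiv C'BC'^{-1}.\tag{1}$$

### B. Definition and invariance

An SPT state $\Psi$ on $\mathbb R^4$ is **unobstructed** if, after adding ancillas, there are circuits $V_g$ near $H$ such that
$$\Gamma_g=V_g\,g_R$$
fixes $\Psi$ for every $g\in G$. This says that a symmetry domain wall can be removed locally. Define
$$A_g=V_{g,<}\,g_R,\qquad F_{g,h}=A_gA_hA_{gh}^{-1}.$$
The operator $A_g$ removes the wall on only half of $H$. The operator $F_{g,h}$ compares the fusion of the resulting $g$ and $h$ fluxes along $Q$ with the $gh$ flux.

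Since $g\mapsto g_R$ is a homomorphism, $F_{g,h}$ is a circuit near $H_<$. Away from $Q$ it agrees there with $\Gamma_g\Gamma_h\Gamma_{gh}^{-1}$, which fixes $\Psi$. So $F_{g,h}\in\mathcal C(\Psi)$.

**Lemma III.2.** *The classes $[F_{g,h}]$ form a $2$-cocycle. Its class $I(\Psi)\in H^2(G;\mathrm{IP}_2)$ does not depend on the $V_g$ or on their presentations.*

*Proof.* Let $B\in\mathcal C(\Psi)$ be a circuit near $H_<$. By (1), $A_gBA_g^{-1}\equiv\Gamma_gB\Gamma_g^{-1}$, and hence
$$[A_gBA_g^{-1}]=[B].\tag{2}$$
The cocycle condition now follows from the identity
$$F_{g,h}F_{gh,k}=(A_gF_{h,k}A_g^{-1})\,F_{g,hk}.$$

Let $V_g'$ be another choice. Present $\delta_g=V_g'V_g^{-1}$ by concatenating the gates. It fixes $\Psi$, so $\delta_{g,<}\in\mathcal C(\Psi)$. Moreover $A'_g=\delta_{g,<}A_g$, which gives
$$F'_{g,h}=\delta_{g,<}\,(A_g\delta_{h,<}A_g^{-1})\,F_{g,h}\,\delta_{gh,<}^{-1}.$$
By (2), the cocycle changes by the coboundary of $g\mapsto[\delta_{g,<}]$. ∎

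**Lemma III.3.** *If $\Psi$ is unobstructed and $\Psi'$ is equivalent to it, then $\Psi'$ is unobstructed and $I(\Psi')=I(\Psi)$. The index is additive under stacking.*

*Proof.* Adding invariant ancillas changes neither $V_g$ nor $F_{g,h}$. For a stack, take tensor products of the $V_g$.

Now let $\Psi'=S\Psi$, where the gates of $S$ are symmetric. The circuits $S$ and $g_RSg_R^{-1}$ have the same gates except near $H$. So Lemma II.1 presents $T_g=Sg_RS^{-1}g_R^{-1}$ as a circuit near $H$. For $\Psi'$ we may take $V'_g=(SV_gS^{-1})T_g$, since then $V_g'g_R=S\Gamma_gS^{-1}$.

The truncation $S_<$ also has symmetric gates, and comparing gates gives
$$S_<V_{g,<}S_<^{-1}\equiv(SV_gS^{-1})_<,\qquad S_<\,g_R\,S_<^{-1}g_R^{-1}\equiv T_{g,<}.$$
Therefore $A'_g\equiv S_<A_gS_<^{-1}$. By (1),
$$F'_{g,h}\equiv S_<F_{g,h}S_<^{-1}\equiv SF_{g,h}S^{-1}.$$
The last statement of Lemma III.1 finishes the proof. ∎

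**Lemma III.4.** *Every cohomology state is unobstructed and has index zero.*

*Proof.* Let $\Psi=D|+\rangle$. The diagonal circuit $V_g=D\,(g_RDg_R^{-1})^{-1}$ takes $g_R\Psi$ to $\Psi$. These two states agree far from $H$, so Lemma II.5 presents $V_g$ as a diagonal circuit near $H$. Then $F_{g,h}$ is diagonal and lies in $\mathcal C(\Psi)$. By Lemma II.5 again it is a circuit near $Q$, and $[F_{g,h}]=0$. ∎

## IV. INVERTIBLE STATES ON CYCLES

Divide $\mathbb R^4$ into the cells of a cubical lattice of spacing $L$. We call the $3$-cells cubes and the $2$-cells squares. A cellular $3$-chain, possibly infinite, is **admissible** if its coefficients lie in $\{0,\pm1\}$. We regard $Q$ as a $2$-cycle.

We will put an invertible state on the boundary of each admissible chain. The essential requirement is that the state depend only on the boundary and not on the chain.

**Proposition IV.1.** *Let $\psi$ be an invertible state on $\mathbb Z^2$, with inverse $\tilde\psi$. For $L$ large enough there is a spin system on $\mathbb R^4$, and a circuit $W(f)$ for each admissible chain $f$, with the following properties.*

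1. *The supports of the gates do not depend on $f$. Each gate depends only on the nearby coefficients of $f$, and is the identity if they vanish.*
2. *The state $W(f)|0\rangle$ depends only on $\partial f$.*
3. *This state is $\psi\otimes|0\rangle$ if $\partial f=Q$, and $\tilde\psi\otimes|0\rangle$ if $\partial f=-Q$.*

We first create a closed surface around each cube. We then bring the state to a standard form on squares, edges and vertices, in that order.

Let $\psi\otimes\tilde\psi=U|0\rangle$, with $U$ of range $\ell$. We may assume that all sites carry the same infinite-dimensional Hilbert space. No constant implied by $O(\ell)$ below depends on $L$. We do not assume that $\psi$ is translation invariant.

### A. Cubes and squares

Fix a linear map $\pi:\mathbb R^4\to\mathbb R^2$ that restricts to the coordinate identification on $Q$ and is injective on every coordinate plane. Orient all squares by $\pi$.

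The shadow $\pi(c)$ of an oriented cube is a hexagon. In $\partial c$, three squares have positive sign and three have negative sign. We call these the upper and lower halves. Each half projects bijectively onto the hexagon, and the two halves meet along the **rim**, which lies over the boundary of the hexagon. The distance between the two points over $p$ is comparable to the distance from $p$ to that boundary.

A **layer** on a union of squares on which $\pi$ is injective has one site over each point of $\mathbb Z^2$ in its shadow. Give each cube an upper layer and a lower layer. Give each square four layers of its own, taking the squares half-open for this purpose. Also place ancillas near the edges and vertices.

*Step 0.* For each cube with $f_c\neq0$, apply $U$ truncated to $\pi(c)$ to its two layers. Away from the rim, this puts $\psi$ on the upper layer and $\tilde\psi$ on the lower layer. If $f_c=-1$, exchange the roles of the two layers.

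*Step 1.* Four cubes contain a given square $\sigma$. Well inside $\sigma$, their layers carry copies of $\psi$ and $\tilde\psi$, and the number of the former minus the number of the latter is $(\partial f)_\sigma$. Cancel pairs using $U^{-1}$, and swap the remaining copies into the first $|(\partial f)_\sigma|$ layers of $\sigma$. Truncate these circuits to the interior of $\sigma$.

Outside an $O(\ell)$ neighborhood of its boundary, the square now carries a **standard state** that depends only on $(\partial f)_\sigma$.

### B. Edges and vertices

Let $\rho$ be an edge or a vertex. Its **chart** is the planar state obtained as follows. Keep only the cells that contain $\rho$, replace each by its tangent cone along $\rho$, carry out the steps defined so far, and project by $\pi$. If the cone of a cube projects onto the whole plane, keep only the layer that passes through $\rho$. In Step 0 that layer is then in the state $\psi$ or $\tilde\psi$.

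A chart is an invertible state of range $O(\ell)$ on the infinite plane. It gives the true marginal on each ball centered on $\rho$ whose radius is small compared with $L$ and, for an edge, compared with the distance to its ends.

*Step 2.* For each edge $\tau$ and each pattern of $\partial f$ on the squares containing $\tau$, fix a **reference**. This is the chart of one admissible chain with that pattern.

Outside a strip of width $O(\ell)$ around the projected line, the marginal of a chart on a small disc is the product of the standard states of the squares over that disc. So the chart of $f$ and its reference agree on such discs. Lemma II.4 gives a circuit of range $O(\ell)$, supported in a strip, that takes the first to the second.

Apply those gates of this circuit that lie along $\tau$ and are farther than a large multiple of $\ell$ from its ends. Different edges then act on disjoint sets of sites. After this step, the marginal on a ball far from the vertices depends only on $\partial f$.

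*Step 3.* Include the circuits of Step 2, extended along half-lines, in the vertex charts. For each vertex $v$ and each pattern of $\partial f$ on the squares containing $v$, again fix as a reference the chart of one admissible chain with that pattern.

Consider a small disc far from $\pi(v)$. At most one projected edge passes close to it, because the edges at $v$ project to distinct rays. The sites over the disc split into those belonging to the squares of that edge, and those in the interiors of other squares. Step 0 leaves these groups uncorrelated, since the two layers of a cube are in a product state away from its rim. Steps 1 and 2 do not couple them. By those steps, the marginal of each group depends only on $\partial f$.

Thus the chart and its reference agree on all small discs outside a disc of radius $O(\ell)$. Lemma II.4 gives a unitary within distance $O(\ell)$ of $v$ that takes one to the other. Apply it.

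Two kinds of pattern receive special references.

* For the zero pattern, use the chart of $f=0$, which is $|0\rangle$.
* For the patterns of $Q$ and $-Q$ at cells of $Q$, use $\psi$ and $\tilde\psi$ respectively, placed on the first layers of the squares of $Q$, with all other sites in $|0\rangle$.

These states are invertible of range $\ell$. They agree with the standard states on squares and with one another along edges, which is all that Steps 2 and 3 require. Whenever a chart already equals its reference, we apply the identity.

### C. Proof of Proposition IV.1

Let $W(f)$ be the composite of the four steps, where the operation attached to each cell counts as a single gate. Property 1 holds by construction. Moreover, for any fixed multiple $r$ of $\ell$ and $L$ large enough, the marginals of $W(f)|0\rangle$ on balls of radius $r$ depend only on $\partial f$.

Suppose $\partial f'=\partial f$. Steps 1–3 spread operators by $O(\ell)$ in $\mathbb R^4$. Undo those steps of $W(f)$ on the state $W(f')|0\rangle$, and call the result $\omega'$. On balls of radius $r-O(\ell)$, it agrees with the state $\omega$ that Step 0 prepares for $f$.

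The state $\omega$ is the unique state in which the idle sites are in $|0\rangle$ and the projectors $U_c|0\rangle\langle0|_xU_c^\dagger$ have expectation $1$. Here $U_c$ is the truncated circuit of an occupied cube. Each of these projectors acts on the two layers of $c$ over a small disc. There are two cases.

* If the disc is within $O(\ell)$ of the boundary of the hexagon, the support lies in a ball of radius $O(\ell)$ in $\mathbb R^4$.
* Otherwise, the two layers of $\omega'$ have the marginals of $\psi$ and $\tilde\psi$ over a larger disc. By Lemma II.3(b) they are uncorrelated over the small disc.

In both cases, for $r$ a large enough multiple of $\ell$, the projector has the same expectation in $\omega'$ as in $\omega$. Hence $\omega'=\omega$, which proves Property 2.

If $\partial f=Q$, our choice of references makes $W(f)|0\rangle$ agree with $\psi\otimes|0\rangle$ on every ball of radius $\ell$. Lemma II.3(a) shows that the two states are equal. The case of $-Q$ is the same. ∎

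## V. THE DECORATED MODEL

### A. Construction

Put a spin $s_z\in\{0,\dots,n-1\}$ on each $4$-cell $z$. Let the generator $X$ of $\mathbb Z_n$ shift all spins by $1$ modulo $n$, and let it act trivially on the sites of Proposition IV.1.

Let $c$ be the cube between $z$ and $z'=z+Le_i$, oriented as part of $\partial z'$. Set
$$f(s)_c=\begin{cases}1&\text{if } s_{z'}<s_z,\\ 0&\text{otherwise,}\end{cases}
\qquad a(s)_c=(s_{z'}-s_z)\bmod n\ \in\{0,\dots,n-1\}.$$
Regarding $s$ as an integral $4$-chain, we have $a=\partial s+nf$. Therefore $\partial f=\frac1n\partial a$ is invariant under $X$, although $f$ is not. The cycle $\partial f$ is the set of vortex surfaces of the spins.

Let $\mathcal W$ be the controlled circuit $s\mapsto W(f(s))$, and put $\Psi_0=\mathcal W|+,0\rangle$. By Property 2 and Lemma II.6,
$$X\Psi_0=D\Psi_0\tag{3}$$
for a diagonal circuit $D$. To remove this phase we use the following lemma. Let $\mathcal P$ be the abelian group of phase rules of the spins.

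**Lemma V.1.** $H^1(\mathbb Z_n;\mathcal P)=0$.

*Proof.* Write $U(1)$ additively, and regard the spins as sitting on the vertices of the dual lattice. Let $C_k$ consist of the $k$-chains of that lattice whose coefficient on each cell is a $U(1)$-valued function of the spins within a uniformly bounded distance. Summing the coefficients of a $0$-chain gives a phase rule. We claim that
$$0\to U(1)\to C_4\to C_3\to C_2\to C_1\to C_0\to\mathcal P\to0$$
is an exact sequence of $\mathbb Z_n$-modules.

To check this, expand each coefficient as in Lemma II.5 into a constant and terms $h_S$. The boundary map respects this expansion. For a nonempty $S$, the chains involved lie in a box of bounded size around $S$. A box has homology only in degree $0$, and that homology gives the $S$ component of $\mathcal P$. The constant terms form the complex of locally finite chains of $\mathbb R^4$, whose only homology is $U(1)$ in degree $4$. This proves the claim.

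Next, choose a vertex of each cell. Multiplying the coefficient of each cell by the indicator that its chosen spin equals $0$ defines an endomorphism of $C_k$. The conjugates of this endomorphism under $\mathbb Z_n$ sum to the identity, so $C_k$ has no cohomology in positive degrees. Dimension shifting gives
$$H^1(\mathbb Z_n;\mathcal P)\cong H^6(\mathbb Z_n;U(1))=0.\qquad∎$$

Iterating (3) $n$ times shows that the product of the conjugates $X^kDX^{-k}$ fixes $\Psi_0$. It is therefore the trivial phase rule. By Lemma V.1, $D=E\,(XEX^{-1})^{-1}$ for a diagonal circuit $E$. Hence
$$\Psi_\psi=E\,\mathcal W|+,0\rangle$$
is invariant under $X$. It is a $\mathbb Z_n$ SPT state.

### B. The index of the model

For $j,k\in\{0,\dots,n-1\}$ let $\kappa(j,k)=\lfloor(j+k)/n\rfloor$. This cocycle generates $H^2(\mathbb Z_n;\mathbb Z)$.

**Proposition V.2.** *The state $\Psi_\psi$ is unobstructed, and its index is represented by $\pm\kappa(j,k)\,[\psi]$, with a sign that depends only on the orientation conventions.*

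*Proof.* We first construct the circuits $V_k$ and then evaluate the resulting defect in a single spin configuration.

*The circuits $V_k$.* Regard $H$ as the $3$-cycle formed by its cubes. Shifting the spins in $R$ by $k$ replaces $a$ by $a+kH-nh_k(s)$. Here $h_k(s)$ has coefficient $\lfloor(a_c+k)/n\rfloor$ on cubes $c\subset H$, and is zero elsewhere. So the new vortex surface is the boundary of the admissible chain $f(s)-h_k(s)$.

Consider the operation that applies
$$W\big(f(s)-h_k(s)\big)\,W\big(f(s)\big)^{-1}\tag{4}$$
in configuration $s$, and then shifts the spins in $R$ by $k$. By Property 1 and Lemma II.1, it has the form $V'_kX_R^k$, with $V'_k$ a controlled circuit near $H$. By Property 2 and Lemma II.6, it takes $\Psi_\psi$ to $D_k\Psi_\psi$ for a diagonal circuit $D_k$. It does not change the state far from $H$, so $D_k$ is near $H$ by Lemma II.5. Thus $V_k=D_k^{-1}V'_k$ shows that $\Psi_\psi$ is unobstructed.

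*Reduction to one configuration.* The operator $F=F_{j,k}$ returns every spin to its initial value, so it is a controlled circuit. Put $B=(E\mathcal W)^{-1}F\,(E\mathcal W)$. The class $[F]$ is that of the state $B|+,0\rangle$ near $Q$.

Fix any configuration $s^*$. We claim that $[F]$ is also the class of $B(s^*)|0\rangle$. Every local pattern of spins has positive probability in $|+\rangle$. Hence $B(s)|0\rangle$ is in $|0\rangle$ far from $Q$, uniformly in $s$. It follows that $B(s)|0\rangle=B(\hat s)|0\rangle$, where $\hat s$ equals $s$ in a wide neighborhood of $Q$ and equals $s^*$ elsewhere.

By Lemma II.1, $B(\hat s)=K(s)B(s^*)$ for a controlled circuit $K$ near $Q$. Lemma II.6 then gives
$$B|+,0\rangle=D'K\big(|+\rangle\otimes B(s^*)|0\rangle\big)$$
with $D'$ diagonal, and $D'$ is near $Q$ by Lemma II.5. This proves the claim.

*Evaluation.* Let $s^{(t)}$ equal $t$ in $R$ and $0$ elsewhere. Then $f(s^{(t)})=0$ and $a(s^{(t)})=tH$. Take $s^*=s^{(t)}$ with $t=(j+k)\bmod n$. The three factors of $F=A_jA_kA_t^{-1}$ move the configuration along
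$$s^{(t)}\to s^{(0)}\to s^{(k)}\to s^{(t)}.$$
The chain $h$ in (4) vanishes for the first two moves. For the third it is $\kappa(j,k)H$. Since $W(0)$ consists of identity gates,
$$B(s^*)=W\big(-\kappa(j,k)H\big)_<\ \equiv\ W\big(-\kappa(j,k)H_<\big).$$
Finally, $\partial H_<=\pm Q$. By Property 3, the last circuit prepares a state of class $\pm\kappa(j,k)[\psi]$. ∎

## VI. PHASES BEYOND COHOMOLOGY

By the universal coefficient theorem, $H^2(G;\mathbb Z)\otimes A$ is a subgroup of $H^2(G;A)$ for every abelian group $A$.

**Theorem VI.1.** *Let $G$ be a finite group. The index $I$ is an additive invariant of equivalence classes of unobstructed four-dimensional SPT states. It vanishes on all cohomology states, and it takes every value in*
$$H^2(G;\mathbb Z)\otimes\mathrm{IP}_2\ \subset\ H^2(G;\mathrm{IP}_2).$$

*Proof.* Invariance, additivity and vanishing are Lemmas III.2–III.4. Every element of $H^2(G;\mathbb Z)\cong\mathrm{Hom}(G,\mathbb Q/\mathbb Z)$ has the form $\gamma^*\kappa$ for some homomorphism $\gamma:G\to\mathbb Z_n$. Let $G$ act on $\Psi_\psi$ through $\gamma$, and take $V_g=V_{\gamma(g)}$. By Proposition V.2, the index is $\pm\gamma^*\kappa\otimes[\psi]$. These classes generate the stated subgroup, and we obtain their sums by stacking. ∎

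### A. Groups with a $\mathbb Z_3$ quotient

**Corollary VI.2.** *Let $G$ be a finite group, and let $3^r$ be the order of $(G/[G,G])\otimes\mathbb Z_3$. There are $3^r$ four-dimensional $G$-SPT states that are pairwise inequivalent, and that remain so after each is stacked with an arbitrary cohomology state. In particular, there is a $\mathbb Z_3$ SPT state in four dimensions that is not equivalent to any cohomology state.*

*Proof.* Apply the homomorphism $\nu$ of Fact II.2 to the coefficients of $I$. This gives an invariant with values in $H^2(G;\mathbb Z_3)$ that is unchanged by stacking with cohomology states. Since $\nu$ is onto, Theorem VI.1 shows that this invariant takes every value in the subgroup $H^2(G;\mathbb Z)\otimes\mathbb Z_3$. That subgroup has order $3^r$. ∎

### B. The group $\mathbb Z_2$ and other primes

For $G=\mathbb Z_n$ we have $H^2(G;\mathrm{IP}_2)=\mathrm{IP}_2/n\,\mathrm{IP}_2$. The index is then the phase left behind when $n$ identical elementary fluxes are fused. For $n=2$, the property conjectured in [8] is the statement that $I=E_8$ modulo $2\,\mathrm{IP}_2$.

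Sopenko has defined a real-valued chiral central charge $c_-$ on invertible phases, which agrees with the usual one on holomorphic conformal nets [20]. In particular $c_-(E_8)=8$.

**Corollary VI.3.** *For each prime $p$ there is a four-dimensional $\mathbb Z_p$ SPT state with index $E_8$ modulo $p\,\mathrm{IP}_2$. It is not equivalent to any cohomology state unless $E_8$ is $p$ times an invertible phase, which would have $c_-=8/p$.*

*In particular, either there is a $\mathbb Z_2$ phase with the flux fusion property of [8], distinct from the GDS dual and from all other cohomology states, or there is a two-dimensional bosonic invertible state with $c_-=4$.*

*Proof.* Take $n=p$ in Proposition V.2, with $\psi$ the $E_8$ state or its inverse according to the sign. Then apply Lemmas III.3 and III.4. ∎

**Remark VI.4.** Lemma III.4 shows unconditionally that the GDS dual has index zero. For $p=3$, the exceptional case of Corollary VI.3 is excluded by Fact II.2. For the other primes it would be excluded by the expected quantization $c_-\in8\mathbb Z$, which we have not proved.
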